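\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\e}{\mathbf e}
\newcommand{\cM}{\mathcal M}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{The Number of Cyclotomic Polynomials of Bounded Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(A(n)\) be the largest absolute value of a coefficient of the
cyclotomic polynomial \(\Phi_n\). Erd\H{o}s conjectured, and Maier proved,
that the integers with \(A(n)\le H\) have density zero. We show that their
number up to \(x\) is asymptotic to \(c_Hx\log\log x/\log x\). The case
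\(H=1\) counts the flat cyclotomic polynomials.

The main step is a bound that is uniform in the number of prime factors:
outside a very thin set, \(A(n)\) exceeds a power of the logarithm of the
third largest prime divisor of \(n\). We evaluate \(\Phi_n'\) at roots of
unity built one prime at a time. A norm identity removes the small primes,
a fourth-moment estimate adjoins the large ones, and Dirichlet approximation
gives growth from the largest three.

The same argument gives an asymptotic formula for flat ternary polynomials.
It also shows that only \(x/(\log x)^{1+o(1)}\) integers \(n\le x\) satisfy
\(A(n)\le\exp((\log x)^{o(1)})\).
\end{abstract}

\section{Introduction and main result}

Small coefficients dominate any short table of cyclotomic polynomials, yet
they become exceptional as the index grows. This paper determines how
exceptional they are.

The \emph{height} \(A(n)\) is the largest absolute value of a coefficient of
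\(\Phi_n\). The polynomial is \emph{flat} if \(A(n)=1\), and its
\emph{order} is the number of odd prime divisors of \(n\). Put
\[
 N_H(x)=\#\{n\le x:A(n)\le H\},\qquad E(x)=\frac{x\log\log x}{\log x}.
\]

Migotti proved in 1883 that polynomials of order at most two are flat; see
the survey~\cite{Sanna}. Hence \(N_H(x)\ge(2+o(1))E(x)\). Flat polynomials
of order three were constructed by Beiter, Bachman, and
Kaplan~\cite{Beiter,Bachman06,Kaplan07}, and flat polynomials of order four
by Kaplan and Elder~\cite{Kaplan10,Elder}. From Kaplan's ternary family,
Luca, Moree, Osburn, Saad Eddin, and Sedunova obtained \(\gg x/\log x\) flat
polynomials \(\Phi_{pqr}\) with \(pqr\le x\)~\cite{Luca}.

In the other direction, Maier settled a conjecture of Erd\H{o}s by proving
that \(A(n)\to\infty\) on a set of density one~\cite{Maier}. Thus
\(N_H(x)=o(x)\). Konyagin, Maier, and Wirsing showed that \(A(n)\) is large
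whenever \(n\) has at least \(C\log\log n\) prime divisors, for fixed
\(C>2/\log2\)~\cite{KMW}. To our knowledge, the order of magnitude of
\(N_H(x)\) was not known for any \(H\).

The obstacle lies in the intermediate orders. The integers of any one order
\(k\ge3\) outnumber those of order two, and it is open whether flat
polynomials can have arbitrarily high order~\cite[Section~1]{Bachman26}.
A sharp count therefore has to treat all orders at once.

\begin{theorem}[Bounded heights]\label{thm:main}
For every fixed \(H\ge1\),
\[
 N_H(x)\sim c_H\,\frac{x\log\log x}{\log x},\qquad
 c_H=2\sum_{M\text{ odd, squarefree}}\frac{\delta_H(M)}{\varphi(M)}<\infty.
\]
Here \(\delta_H(M)\) is the limiting proportion of pairs of primes \(q<r\),
ordered by \(qr\), for which \(A(Mqr)\le H\). This proportion exists and is
rational.
\end{theorem}

For example, \(\delta_1(1)=1\) by Migotti's theorem, and we shall see that
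\(\delta_1(3)\ge1/24\). So \(c_1>2\), and orders two and three each supply a
positive proportion of all flat polynomials.

The heart of the theorem is that a bounded height almost always leaves room
for only two large primes. When \(\Phi_n\) has order at least three, let
\(p(n)\) be the third largest of the distinct prime divisors of \(n\).

\begin{theorem}[Third-prime theorem]\label{thm:third}
For all sufficiently large \(Y\) and all \(x\ge Y\),
\[
 \#\{n\le x:\ p(n)>Y,\ A(n)\le(\log p(n))^{1/3}\}
 \ll\frac{E(x)}{\log\log Y}.
\]
\end{theorem}

We record two consequences of these results and their proofs.

\begin{corollary}[Orders of flat polynomials]\label{cor:orders}
The number of products \(pqr\le x\) of three distinct odd primes with
\(\Phi_{pqr}\) flat is asymptotic to \(c^*E(x)\), where
\(c^*=\sum_{p\ge3}\delta_1(p)/p\in(0,\infty)\). Moreover, for every
\(\varepsilon>0\) there is a \(k\) such that, for large \(x\), at most
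\(\varepsilon N_1(x)\) flat polynomials \(\Phi_n\) with \(n\le x\) have
order greater than \(k\).
\end{corollary}

\begin{corollary}[Growing heights]\label{cor:growing}
If \(1\le H\le\exp((\log x)^{o(1)})\), then
\(N_H(x)=x/(\log x)^{1+o(1)}\).
\end{corollary}

\subsection{Proof architecture}

Four classical tools are needed: the Brun--Titchmarsh inequality, Selberg's
sieve weights, Weil's bound for Kloosterman sums, and the
Barban--Davenport--Halberstam theorem. All can be found in~\cite{IK}, and
each is stated where it is used.

Two further ideas come from earlier work on heights. Bzd\k{e}ga describes a
point of the unit circle by its residues modulo the primes dividing \(n\),
and combines this description with Parseval's identity~\cite{Bzdega}.
Konyagin, Maier, and Wirsing extract a large value of \(\log|\Phi_n|\) from
its moments on the whole circle~\cite{KMW}. Here we take moments over a
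short range of one residue at a time. This keeps us among the points that
recover the factor \(n\) otherwise lost in passing from values to
coefficients.

Section~\ref{sec:fourier} bounds \(A(n)\) below by a sum over residue
classes, at a polynomial cost in the small prime factors.
Section~\ref{sec:lift} shows that a prime in general position can be
adjoined cheaply, with a large gain if many primes lie above it.
Section~\ref{sec:three} treats the three largest primes.
Section~\ref{sec:count} combines these estimates in two passes and proves
Theorem~\ref{thm:third}. Section~\ref{sec:asymptotic} computes the
contribution of a fixed cofactor and sums over cofactors.

\section{Normalization and notation}\label{sec:normal}

Write \(n^\circ\) for the product of the odd primes dividing \(n\). The
standard identities for \(\Phi_{2n}\) and for repeated prime factors give
\(A(n)=A(n^\circ)\). We first separate the two largest primes from the rest
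of the index.

\subsection{The standard form of the index}

Let \(P(D)\) be the largest prime factor of \(D\), with \(P(1)=1\). Since
\(\log x\le\log(2x/v)+\log(2v)\), we have
\begin{equation}\label{eq:logs}
 \frac1{\log(2x/v)}\ll\frac{\log(2v)}{\log x}\qquad(1\le v\le x).
\end{equation}

\begin{lemma}[Standard form]\label{lem:standard}
All but \(O(x/\log x)\) integers \(n\le x\) have the form \(n=Dqr\), where
\(q,r\) are odd primes and \(P(D)<q<r\).
\end{lemma}

\begin{proof}
An exception is \(1\), a prime, twice a prime, or a number \(Dq^2r\) in
which \(q\) is prime, \(P(D)\le q\), and \(r\) is \(1\) or a prime. By
Chebyshev's bound and \eqref{eq:logs}, the last kind contributes
\[
 \ll\frac x{\log x}\sum_q\sum_{P(D)\le q}\frac{\log(2Dq^2)}{Dq^2}
 \ll\frac x{\log x}\sum_q\frac{(\log q)^2}{q^2}\ll\frac x{\log x}.\qedhere
\]
\end{proof}

\subsection{Recurring notation and a majorant}

The letters \(\ell,p,q,r\) denote primes. We write
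\(\e(\theta)=\exp(2\pi\mathrm i\theta)\), and \(\nm\theta\) is the distance
from \(\theta\) to \(\Z\). In a fraction \(\bar a/b\), the bar denotes the
inverse modulo \(b\). The number of distinct prime divisors of \(n\) is
\(\omega(n)\). Implied constants are absolute unless indicated.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning\\
\midrule
\(n=Dqr\), \(M=D^\circ\) & The standard form and the kernel of its cofactor.\\
\(p\), \(L=\lfloor\log\log p\rfloor\) & The third largest prime and the level of \(n\).\\
\(B\) & A large integer; primes up to \(B^{11}\) count as small.\\
\(m\), \(u\) & A product of small primes and a product of large primes.\\
\(w_g\), \(f\), \(\Lambda(u,s)\) & The weights and sums defined in Section~\ref{sec:fourier}.\\
\bottomrule
\end{tabular}
\caption{Symbols used in more than one section.}
\end{table}

For \(0<\varepsilon\le1/2\), put \(T=\lfloor1/(2\varepsilon)\rfloor\) and
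\[
 F_\varepsilon(\theta)=\left(\frac{\sin\pi T\theta}{T\sin\pi\theta}\right)^2
 =\sum_{|h|<T}\frac{T-|h|}{T^2}\,\e(h\theta).
\]
This Fej\'er kernel is nonnegative, and it is at least \(4/\pi^2\) when
\(\nm\theta\le\varepsilon\). Its coefficients are nonnegative and sum to
one, and its constant term is at most \(4\varepsilon\).

\begin{lemma}[Short orbits]\label{lem:orbit}
Suppose that \(\nm{h\theta}\ge B^{-10}\) for \(1\le h\le B\), and let
\(1/B\le\varepsilon\le1/2\). For any real \(\phi\) and any interval of at
least \(B^{11}\) integers \(t\), the proportion with
\(\nm{t\theta+\phi}\le\varepsilon\) is \(O(\varepsilon)\).
\end{lemma}

\begin{proof}
Average \(F_\varepsilon(t\theta+\phi)\). By the geometric-series bound, each
nonconstant exponential has average at most \(1/B\) in absolute value.
\end{proof}

\section{Fourier reduction and removal of the small primes}\label{sec:fourier}

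The small prime factors of \(n\) can satisfy special congruences too often
for us to discard those cases. We therefore remove them by an exact
identity, which assumes nothing about their position.

Fix an odd squarefree \(m\ge1\). For \(g\mid m\), define
\[
 w_g=\prod_{\ell\mid g}\frac{\ell-2}{\ell-1}\prod_{\ell\mid m/g}\frac1{\ell-1},
 \qquad
 f(\theta)=\sum_{g\mid m}w_g\log|1-\e(g\theta)|.
\]
The weights are positive and sum to one. The \(j\)-th odd prime is at least
\(j+2\), and \(|1-\e(g\theta)|\le2\pi g\nm\theta\). Hence
\begin{equation}\label{eq:weights}
 w_m\ge\frac1{\omega(m)+1},\qquad w_g\le\frac1{\varphi(m/g)},\qquad
 f(\theta)\le\log(2\pi m\nm\theta).
\end{equation}
For odd squarefree \(u>1\) coprime to \(m\), and \(s\) coprime to \(u\), put
\begin{equation}\label{eq:Lambda}
 \Lambda(u,s)=-\log u+\sum_{d\mid u,\ d>1}\mu(d)f(s/d).
\end{equation}
The dependence on \(m\) is suppressed.

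\begin{proposition}[Lower bound for the height]\label{prop:fourier}
We have
\[
 A(mu)^2\ge m^{-4}\sum_{s\in(\Z/u\Z)^\times}\exp(2\Lambda(u,s)).
\]
\end{proposition}

\begin{proof}
\emph{Averaging over conjugates.}
If \(\ell\nmid v\), then \(\Phi_{\ell v}(z)=\Phi_v(z^\ell)/\Phi_v(z)\) and
\(\prod_{\sigma^\ell=1}|\Phi_v(\sigma z)|=|\Phi_v(z^\ell)|\). Therefore, for
\(|z|<1\),
\[
 \frac1{\ell-1}\sum_{\sigma^\ell=1,\ \sigma\ne1}\log|\Phi_{\ell v}(\sigma z)|
 =\frac{\ell-2}{\ell-1}\log|\Phi_v(z^\ell)|+\frac1{\ell-1}\log|\Phi_v(z)|.
\]
Raising to the power \(\ell\) permutes the primitive roots of unity of any
order prime to \(\ell\). Induction on \(\omega(m)\) thus gives
\begin{equation}\label{eq:norm}
 \frac1{\varphi(m)}\sum_\sigma\log|\Phi_{mu}(\sigma z)|
 =\sum_{g\mid m}w_g\log|\Phi_u(z^g)|,
\end{equation}
where \(\sigma\) runs over the primitive \(m\)-th roots of unity.

\smallskip
\noindent\emph{Passage to the derivative.}
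Let \(\zeta=\e(s/u)\). The formula
\(\Phi_u(z)=\prod_{d\mid u}(z^{u/d}-1)^{\mu(d)}\) gives
\[
 |\Phi_u'(\zeta^g)|=u\prod_{d\mid u,\ d>1}|1-\e(gs/d)|^{\mu(d)}.
\]
Subtract \(\log|z-\zeta|\) from both sides of \eqref{eq:norm} and let
\(z\to\zeta\). We obtain
\[
 \frac1{\varphi(m)}\sum_\sigma\log|\Phi_{mu}'(\sigma\zeta)|
 =\sum_{g\mid m}w_g\log\bigl(g|\Phi_u'(\zeta^g)|\bigr)\ge2\log u+\Lambda(u,s).
\]
So \(|\Phi_{mu}'(\sigma\zeta)|\ge u^2\exp\Lambda(u,s)\) for some \(\sigma\).
Distinct classes \(s\) give distinct points \(\sigma\zeta\).

Finally, put \(n=mu\) and \(\Phi_n=\sum_{j<n}a_jz^j\). Parseval's identity
gives
\[
 \sum_{z^n=1}|\Phi_n'(z)|^2=n\sum_jj^2a_j^2\le n^4A(n)^2,
\]
and the proposition follows.
\end{proof}

It remains to find classes \(s\) at which \(\Lambda\) is large. We construct
them from the largest prime downward.

\section{Adjoining a prime}\label{sec:lift}

Adjoining \(\ell\) to \(u\) costs \(\log\ell\) in \eqref{eq:Lambda}. A small
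residue modulo \(\ell\) recovers almost all of this cost. As that residue
varies, the other new terms behave like independent random variables,
provided that no short linear relation holds modulo \(\ell\).

\subsection{The fourth-moment estimate}

Let \(m\ell u\) be odd and squarefree. A \emph{short sum over \(u\)} is a
formal expression
\[
 \sum_{\nu=1}^4g_\nu h_\nu\bar d_\nu,\qquad
 g_\nu\mid m,\quad d_\nu\mid u,\quad h_\nu\in\Z,\quad|h_\nu|\le B.
\]
Its \emph{value} is its residue modulo \(\ell\), with inverses taken modulo
\(\ell\). Its \emph{coefficient} at \(d\) is the residue of
\(\sum_{d_\nu=d}g_\nu h_\nu\) modulo \(\ell\). Call \((\ell,u)\)
\emph{generic} if every short sum over \(u\) with a nonzero coefficient at
some \(d>1\) has a value \(V\) satisfying \(\nm{V/\ell}\ge B^{-10}\).

\begin{proposition}[Lifting]\label{prop:lift}
There is an absolute \(c>0\) with the following property. Let \(B\) be
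sufficiently large, \(\ell>B^{11}\), \(u>1\), and
\(2^{\omega(mu)}\le B^{1/10}\). If \((\ell,u)\) is generic, then every
\(s\in(\Z/u\Z)^\times\) has a lift \(s'\in(\Z/\ell u\Z)^\times\) with
\[
 \Lambda(\ell u,s')\ge\Lambda(u,s)-\log(mB^{12})
 +\frac{c\,2^{\omega(u)/2}}{(\omega(m)+1)^3}.
\]
\end{proposition}

\begin{proof}
For \(1\le t\le B^{11}\), let \(s_t\equiv s\pmod u\) and
\(s_t\equiv t\pmod\ell\). Throughout the proof, \(d\) runs over the
\(\Delta=2^{\omega(u)}-1\) divisors of \(u\) that exceed one. We have
\(s_t/(\ell d)\equiv t\bar d/\ell+\phi_d\pmod1\), where
\(\phi_d=s\bar\ell/d\) does not depend on \(t\). By \eqref{eq:weights},
\begin{equation}\label{eq:step}
 \Lambda(\ell u,s_t)\ge\Lambda(u,s)-\log(2\pi mB^{11})+G(t),\qquad
 G(t)=-\sum_d\mu(d)f(t\bar d/\ell+\phi_d).
\end{equation}
It suffices to find a \(t\) with \(G(t)\gg w_m^3\sqrt\Delta\). Note that
\(w_m\ge1/\log B\), so errors that are negative powers of \(B\) will be
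harmless.

\smallskip
\noindent\emph{Comparison with an independent model.}
Put \(\lambda(\theta)=-\sum_{1\le h\le B}\cos(2\pi h\theta)/h\). Partial
summation in the Fourier series of \(\log|1-\e(\theta)|\) gives
\begin{equation}\label{eq:truncate}
 \bigl|\lambda(\theta)-\log|1-\e(\theta)|\bigr|\le\frac1{B\nm\theta}.
\end{equation}
Let the variables \(X_d\) be independent and uniform on \(\Z/\ell\Z\).
Define
\[
 \widetilde G(t)=-\sum_d\mu(d)\sum_{g\mid m}w_g\lambda\bigl(g(t\bar d/\ell+\phi_d)\bigr),
 \qquad
 Z_d=-\mu(d)\sum_{g\mid m}w_g\lambda\bigl(g(X_d/\ell+\phi_d)\bigr),
\]
and \(Z=\sum_dZ_d\). When \(\widetilde G\) is written as a sum of
exponentials, the absolute values of its coefficients total at most
\(\Delta(1+\log B)\le B^{1/8}\).

Expand \(\widetilde G^{\,j}\) and \(Z^j\) for \(1\le j\le4\). Each term
corresponds to a short sum. If all coefficients of that sum vanish, the
term is the same constant in both expansions. Otherwise it has expectation
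zero in the model, and by genericity its exponential has average at most
\(1/B\) in absolute value over \(t\). Hence
\begin{equation}\label{eq:moments}
 |\Ex_t\widetilde G(t)^j-\Ex Z^j|\le B^{-1/2}\qquad(1\le j\le4).
\end{equation}

\smallskip
\noindent\emph{Moments of the model.}
We have \(\Ex Z_d=0\), because \(\ell\nmid gh\) for \(1\le h\le B\). Since
\(\ell>4B\), the average of \(\lambda^4\) over \(\ell\) equally spaced
points equals its integral. That integral is \(O(1)\) by the
Hausdorff--Young inequality. Minkowski's inequality gives
\(\Ex Z_d^4\ll1\), and independence gives \(\Ex Z^4\ll\Delta^2\).

For the variance, consider
\[
 \mu(d)\,\Ex\bigl[Z_d\,\e(-m(X_d/\ell+\phi_d))\bigr]
 =\sum_{\substack{g\mid m,\ 0<|h|\le B\\gh\equiv m\ (\mathrm{mod}\ \ell)}}
 \frac{w_g}{2|h|}\,\e((gh-m)\phi_d).
\]
The terms with \(gh=m\) are positive, and one of them is \(w_m/2\). In any
other term \(m/g\ge\ell-B\ge B^{10}\). As \(\varphi(v)\ge\sqrt v\) for odd
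\(v\), such a term has \(w_g\le B^{-5}\). Each \(g\) occurs at most once, so
these other terms total at most \(B^{-4}\). It follows that
\(\Ex Z_d^2\ge w_m^2/16\), and hence \(\Ex Z^2\ge\Delta w_m^2/16\).

\smallskip
\noindent\emph{Choice of the residue.}
By \eqref{eq:moments} and H\"older's inequality,
\[
 \Ex_t|\widetilde G|\ge
 \frac{(\Ex_t\widetilde G^{\,2})^{3/2}}{(\Ex_t\widetilde G^{\,4})^{1/2}}
 \gg w_m^3\sqrt\Delta.
\]
Since \(|\Ex_t\widetilde G|\le B^{-1/2}\), the average of
\(\max(\widetilde G,0)\) is also \(\gg w_m^3\sqrt\Delta\).

Discard every \(t\) for which \(\nm{g(t\bar d/\ell+\phi_d)}\le B^{-1/2}\)
for some \(g\) and \(d\). By genericity and Lemma~\ref{lem:orbit}, their
proportion is \(O(B^{-2/5})\). They contribute \(O(B^{-1/4})\) to the
average, because \(|\widetilde G|\le B^{1/8}\). Some remaining \(t\)
therefore has \(\widetilde G(t)\gg w_m^3\sqrt\Delta\). At this \(t\),
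\eqref{eq:truncate} gives \(|G(t)-\widetilde G(t)|\le B^{-2/5}\), and
\eqref{eq:step} completes the proof.
\end{proof}

\subsection{Regular indices}

For counting, we need a form of genericity that restricts one prime at a
time. Let \(n=p_1\cdots p_k\) with \(3\le p_1<\cdots<p_k\) and
\(2^k\le B^{1/10}\). Let \(m\) be the product of those \(p_i\) that are at
most \(B^{11}\).

For \(i<j\) with \(p_i>B^{11}\), let \(\mathcal V_{ij}\) be the set of values
modulo \(p_i\) of the short sums over \(p_{i+1}\cdots p_{j-1}\). A nonzero
class \(a\) modulo \(p_i\) is \emph{forbidden for \(p_j\)} if
\[
 \nm{(U\bar a+V)/p_i}<B^{-10}
 \qquad\text{for some }U,V\in\mathcal V_{ij}\text{ with }U\ne0.
\]
Call \(n\) \emph{\(B\)-regular} if no \(p_j\) lies in a class forbidden for
it.

The forbidden classes depend only on \(p_1,\ldots,p_{j-1}\). We have
\(|\mathcal V_{ij}|\le(3B\cdot2^k)^4\ll B^{22/5}\), and each pair \((U,V)\)
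forbids at most \(3p_iB^{-10}\) classes. So for large \(B\),
\begin{equation}\label{eq:forbidden}
 \text{at most }p_i/B\text{ classes modulo }p_i\text{ are forbidden for }p_j.
\end{equation}

\begin{corollary}[Heights of regular indices]\label{cor:regular}
Let \(B\) be large, and let \(n\) be as above and \(B\)-regular. Suppose
that exactly \(k'\ge3\) of its primes exceed \(B^{11}\), the largest three
being \(p<q<r\). Then, with absolute constants \(c',C>0\),
\begin{align}
 \log A(n)&\ge c'k^{-3}2^{k'/2}-Ck^2\log B,\label{eq:many}\\
 A(n)^2&\ge B^{-Ck^2}\sum_{s\in(\Z/pqr\Z)^\times}\exp(2\Lambda(pqr,s)).\label{eq:few}
\end{align}
\end{corollary}

\begin{proof}
Fix \(p_i>B^{11}\). We prove two statements about short sums over
\(p_{i+1}\cdots p_j\), by induction on \(j\ge i\). If some coefficient is
nonzero, the value is nonzero. If a coefficient at some \(d>1\) is nonzero,
the value divided by \(p_i\) is at distance at least \(B^{-10}\) from
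\(\Z\).

For \(j=i\), the value equals the only coefficient. For \(j>i\), write the
sum as \(U\bar p_j+V\), where \(U,V\) are short sums over
\(p_{i+1}\cdots p_{j-1}\). If \(U\) has a nonzero coefficient, its value is
nonzero by induction, and regularity gives both statements. Otherwise apply
the induction hypothesis to \(V\). Thus \((p_i,p_{i+1}\cdots p_k)\) is
generic.

We may now apply Proposition~\ref{prop:lift} to the large primes in
decreasing order. Since \(\log m\le11k\log B\), the total loss is
\(O(k^2\log B)\). For \eqref{eq:many}, start from
\(\Lambda(r,1)\ge-\log(2\pi m)\) and keep the gain from the last lift. For
\eqref{eq:few}, lift every class modulo \(pqr\) and ignore the gains. In
both cases, conclude by Proposition~\ref{prop:fourier}.
\end{proof}

Inequality \eqref{eq:many} disposes of indices with many large primes. For
the others, we must show that the sum in \eqref{eq:few} is large.

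\section{The three largest primes}\label{sec:three}

The term \(-f(s/pqr)\) is large when \(s/pqr\) is close to an integer.
Dirichlet's theorem provides such an \(s\) at each of many scales. We show
that, for most \(r\), the other terms cancel this gain at no more than half
of the scales. The prime \(r\) may be smaller than \(pq\), so we begin with
an estimate for incomplete ranges.

\begin{lemma}[Inverses of primes]\label{lem:sieve}
Let \(3\le p<q\le R\), let \(b_1,b_2\in\Z\), and let
\(0<\varepsilon_1,\varepsilon_2\le1/2\). Suppose that
\(pq\nmid h_1b_1+h_2b_2\) for all integer pairs \((h_1,h_2)\ne(0,0)\) with
\(|h_\nu|<1/(2\varepsilon_\nu)\). Then, for \(z\ge2\), the number of primes
\(r\in(q,R]\) with \(\nm{b_\nu\bar r/pq}\le\varepsilon_\nu\) for
\(\nu=1,2\) is
\[
 \ll\Bigl(\varepsilon_1\varepsilon_2+\frac1p\Bigr)\frac R{\log z}
 +z^2\sqrt{pq}\,\log q.
\]
\end{lemma}

\begin{proof}
Let \(W(v)=F_{\varepsilon_1}(b_1\bar v/pq)F_{\varepsilon_2}(b_2\bar v/pq)\)
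if \((v,pq)=1\), and let \(W(v)=0\) otherwise. Weil's bound for Kloosterman
sums reads \(|S(h,b;pq)|\le4\sqrt{pq\,(h,b,pq)}\). Completing the sum gives,
for every integer \(b\) and every \(X>0\),
\[
 \sum_{v\le X,\ (v,pq)=1}\e(b\bar v/pq)
 =\frac X{pq}S(0,b;pq)+O(\sqrt{pq}\,\log q).
\]
The Ramanujan sum \(S(0,b;pq)\) depends only on \((b,pq)\), and it has
absolute value less than \(q\) unless \(pq\mid b\). Hence, for \((d,pq)=1\),
\[
 \sum_{v\le R,\ d\mid v}W(v)=\frac{\kappa R}d+O(\sqrt{pq}\,\log q),
 \qquad0\le\kappa\ll\varepsilon_1\varepsilon_2+\frac1p,
\]
where \(\kappa\) does not depend on \(d\).

Selberg's weights \(\beta_d\), supported on the \(d\le z\) prime to \(pq\),
satisfy \(\beta_1=1\), \(|\beta_d|\le1\), and
\(\sum_{d,d'}\beta_d\beta_{d'}/[d,d']\ll1/\log z\). The required count is
\[
 \ll z+\sum_{v\le R}W(v)\Bigl(\sum_{d\mid v}\beta_d\Bigr)^2,
\]
and expanding the square proves the lemma.
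\end{proof}

\begin{proposition}[Growth from three primes]\label{prop:three}
Let \(L\) be large, \(B=\lceil\exp((\log L)^4)\rceil\), and
\(\tau=B^{-1/2}\). Let \(m\) be odd and squarefree, with \(P(m)\le B^{11}\)
and \(2^{\omega(m)}\le B^{1/10}\). Suppose that \(\log p\ge e^L\),
\(q>p^{1+\tau}\), and
\begin{equation}\label{eq:qgeneric}
 \nm{gh\bar q/p}\ge B^{-10}\qquad(g\mid m,\ 1\le h\le B).
\end{equation}
Then, for each \(R\ge q\), all but \(O(B^{-2/5}R/\log R)\) primes
\(r\in(q,R]\) satisfy
\[
 \sum_{s\in(\Z/pqr\Z)^\times}\exp(2\Lambda(pqr,s))\ge e^{7L/10}.
\]
\end{proposition}

\begin{proof}
Put \(J=\lfloor e^{3L/4}\rfloor\). The \emph{scales} are the integers
\(I=B^{11+\nu}\) with \(1\le\nu\le J\). Since \(\log m\ll(\log L)^8\), for
large \(L\) we have
\begin{equation}\label{eq:sizes}
 mBI^4\le p^{\tau/16}\quad\text{at every scale},\qquad
 (\log R)^2\le R^{\tau/16}.
\end{equation}
Write \(\xi=\overline{qr}/p\) and \(\eta=\overline{pr}/q\). By Dirichlet's
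theorem, each scale admits integers \((i,j)\ne(0,0)\) with
\begin{equation}\label{eq:dirichlet}
 |i|,|j|\le I,\qquad\nm{i\xi+j\eta}\le I^{-2}.
\end{equation}
Call the scale \emph{bad} for \(r\) if some such pair satisfies one of the
following conditions:
\begin{enumerate}
\item[(a)] \(\min(|i|,|j|)\le I/B\), or \(\nm{g(i-j)\bar q/p}\le1/B\) for
some \(g\mid m\);
\item[(b)] \(ij\ne0\), and
\(\min(\nm{gi\bar r/p},\nm{gj\bar r/q})\le1/B\) for some \(g\mid m\).
\end{enumerate}

\smallskip
\noindent\emph{Bad scales are rare.}
Each of \(i\xi+j\eta\), \(gi\bar r/p\), and \(gj\bar r/q\) has the form
\(b\bar r/pq\), with \(b\) independent of \(r\). We use
Lemma~\ref{lem:sieve} with \(\varepsilon_1=I^{-2}\),
\(\varepsilon_2\in\{1/2,1/B\}\), and \(z=R^{\tau/16}\). The hypothesis on
\(q\) gives \(\sqrt{pq}\le R^{1-\tau/4}\). By \eqref{eq:sizes}, the bound in
the lemma becomes
\begin{equation}\label{eq:sieved}
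 O\Bigl(\frac{\varepsilon_2R}{\tau I^2\log R}\Bigr).
\end{equation}

Condition (a) does not involve \(r\). By \eqref{eq:qgeneric} and
Lemma~\ref{lem:orbit}, it holds for \(O(B^{-9/10}I^2)\) pairs with
\(|i|,|j|\le I\). For each nonzero pair take \(\varepsilon_2=1/2\), which
forces \(h_2=0\). The hypothesis of Lemma~\ref{lem:sieve} holds because
\(|h_1i|,|h_1j|<p\).

For (b) there are \(O(B^{1/10}I^2)\) choices of \((i,j,g)\), and we take
\(\varepsilon_2=1/B\). Consider \(h_1(i\xi+j\eta)+h_2gi\bar r/p\). Its
reduced denominator is divisible by \(q\) if \(h_1\ne0\), and equals \(p\)
if \(h_1=0\ne h_2\). So the lemma applies, and the same is true for
\(gj\bar r/q\).

Summing \eqref{eq:sieved}, we find that a given scale is bad for
\(O(B^{-2/5}R/\log R)\) primes \(r\). By Markov's inequality, the same bound
holds for the number of \(r\) with more than \(J/2\) bad scales.

\smallskip
\noindent\emph{The contribution of a good scale.}
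Take \((i,j)\) as in \eqref{eq:dirichlet} at a scale that is not bad. Let
\(s\) be congruent to \(1+i\), \(1+j\), and \(1\) modulo \(p\), \(q\), and
\(r\), respectively. It is prime to \(pqr\), because \(I/B<|i|,|j|\le I\).
Modulo one,
\begin{gather*}
 \frac s{pq}\equiv\frac{1+j}{pq}+\frac{(i-j)\bar q}p,\qquad
 \frac s{pr}\equiv\frac1{pr}+\frac{i\bar r}p,\qquad
 \frac s{qr}\equiv\frac1{qr}+\frac{j\bar r}q,\\
 \frac s{pqr}\equiv\frac1{pqr}+i\xi+j\eta.
\end{gather*}
Multiply any of the first three numbers by any \(g\mid m\). By
\eqref{eq:sizes} and the failure of (a) and (b), the result is at distance
at least \(1/(2B)\) from \(\Z\). So \(f\ge-\log B\) at these three points.

By \eqref{eq:weights}, the values of \(\exp f\) at \(s/p\), \(s/q\),
\(s/r\), and \(s/pqr\) are at most \(4\pi mI/p\), \(4\pi mI/q\),
\(2\pi m/r\), and \(4\pi m/I^2\). Substitution in \eqref{eq:Lambda} gives
\[
 \exp\Lambda(pqr,s)\gg m^{-4}B^{-3}.
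\]

Different scales give different values of \(|i|<p/2\), hence different
classes \(s\). If at least \(J/2\) scales are good, the sum in the
proposition is \(\gg Jm^{-8}B^{-6}\), and so exceeds \(e^{7L/10}\) for
large \(L\).
\end{proof}

\section{Counting the exceptions: the third-prime theorem}\label{sec:count}

The cofactors whose primes are at most \(p\) have total harmonic weight
about \(\log p\). The saving in Proposition~\ref{prop:three} is too small to
absorb this weight. We therefore make two passes. The first uses
\eqref{eq:many} to reduce the family of cofactors, and the second applies
\eqref{eq:few} to the cofactors that remain.

\subsection{Thin sets and irregular indices}

Call a set of prime pairs \(q<r\) \emph{\(\rho\)-thin} if, for every
\(X\ge16\), it contains \(O(\rho E(X))\) pairs with \(qr\le X\). The set of
all pairs is \(1\)-thin.

\begin{lemma}[Thin sets of pairs]\label{lem:thin}
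Each of the following conditions defines a \(\rho\)-thin set.
\begin{enumerate}
\item[(i)] The prime \(q\) exceeds a given prime \(\ell\) and lies in one of
at most \(\rho\ell\) given classes modulo \(\ell\).
\item[(ii)] The prime \(r\) lies in one of at most \(\rho\ell\) classes
modulo a prime \(\ell\le q\), where \(\ell\) and the classes may depend on
\(q\).
\item[(iii)] We have \(p<q\le p^{1+\rho}\), where \(p\) is given and
\(\rho\ge1/\log p\).
\end{enumerate}
\end{lemma}

\begin{proof}
The Brun--Titchmarsh inequality gives
\(\pi(X;\ell,a)\ll X/(\ell\log(2X/\ell))\) for \(X\ge\ell\). Summing over
dyadic ranges yields
\begin{equation}\label{eq:BT}
 \sum_{\ell<q\le X,\ q\equiv a\ (\mathrm{mod}\ \ell)}\frac1q
 \ll\frac{\log\log X}\ell\qquad(X\ge16).
\end{equation}
Each \(q\le\sqrt X\) has \(O(X/(q\log X))\) partners \(r\). So (i) follows
from \eqref{eq:BT}, and (iii) follows from Mertens's theorem.

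In (ii), the count is
\(\ll\rho X\sum_{q\le\sqrt X}1/(q\log(2X/q^2))\). The primes
\(q\le X^{1/4}\) contribute \(O(\log\log X/\log X)\) to this sum. Among the
others, those with \(q\asymp2^{-j}\sqrt X\) contribute
\(O(1/((j+1)\log X))\). Summing over \(j\) completes the proof.
\end{proof}

Let \(n=Dqr\) be in standard form, and put \(M=D^\circ\) and \(p=P(D)\). For
a large integer \(L\), say that \(n\) has \emph{level} \(L\) if
\(e^L\le\log p<e^{L+1}\). If also \(n\le x\), then \(x/D\ge p^2\).
Considering \(D\le\sqrt x\) and \(D>\sqrt x\) separately gives
\[
 E(x/D)\ll\frac{E(x)}D\,(1+e^{-L}\log D).
\]
Also \(\sum_{D^\circ=M}1/D=2/\varphi(M)\), and
\(\sum_{D^\circ=M}(\log D)/D\ll e^L\omega(M)/\varphi(M)\). Suppose that
\(M\) is confined to a set \(\cM\), and \((q,r)\) to a \(\rho\)-thin set
depending on \(M\). The number of such \(n\le x\) of level \(L\) is then
\begin{equation}\label{eq:count}
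 \ll\rho E(x)\sum_{M\in\cM}\frac{\omega(M)}{\varphi(M)}.
\end{equation}

\begin{lemma}[Irregular indices]\label{lem:irregular}
Let \(B\) be large, and let \(\cM\) be a set of odd squarefree integers that
is closed under taking divisors. Suppose that every \(M\in\cM\) satisfies
\(\log P(M)<e^{L+1}\), \(\omega(M)\le4L\), and
\(2^{\omega(M)+2}\le B^{1/10}\). The number of \(n\le x\) of level \(L\)
such that \(M\in\cM\) and \(Mqr\) is not \(B\)-regular is
\[
 \ll\frac{L^4E(x)}B\sum_{M\in\cM}\frac1{\varphi(M)}.
\]
\end{lemma}

\begin{proof}
Some \(p_j\) lies in a forbidden class modulo some \(p_i\). Suppose first
that \(p_j\) is \(q\) or \(r\). For each \(M\) and each of the \(O(L)\)
values of \(i\), the resulting pairs form a \(B^{-1}\)-thin set, by
\eqref{eq:forbidden} and Lemma~\ref{lem:thin}. Apply \eqref{eq:count}.

Otherwise \(M=M'p_j\) with \(M'\in\cM\). Given \(M'\), there are \(O(L^2)\)
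choices of \((i,j)\), and each determines the forbidden classes. By
\eqref{eq:forbidden} and \eqref{eq:BT}, the sum of \(1/(p_j-1)\) over the
possible primes is \(O(L/B)\). Now apply \eqref{eq:count} with \(\rho=1\).
\end{proof}

\subsection{First pass: many prime factors}

Put \(B_1=\lceil e^{30L}\rceil\) and \(y=B_1^{11}\).

\begin{proposition}[Few large primes]\label{prop:first}
Let \(L\) be large. All but \(O(e^{-L/2}E(x))\) integers \(n\le x\) of level
\(L\) satisfy \(\omega(M)\le4L\) and
\[
 2^{k'/2}\ll L^3(L^3+\log A(n)),
\]
where \(k'\) is the number of prime divisors of \(n\) that exceed \(y\).
\end{proposition}

\begin{proof}
Let \(M\) range over the odd squarefree integers with
\(\log P(M)<e^{L+1}\). Mertens's theorem gives \(\sum1/\varphi(M)\ll e^L\)
and \(\sum2^{\omega(M)}/\varphi(M)\ll e^{2L}\). If \(\omega(M)>4L\), then
\(\omega(M)\ll L2^{\omega(M)-4L}\). By \eqref{eq:count}, these \(M\)
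contribute \(\ll L2^{-4L}e^{2L}E(x)\ll e^{-L/2}E(x)\).

Lemma~\ref{lem:irregular} applies to the remaining \(M\) with \(B=B_1\). It
leaves \(O(L^4e^{-29L}E(x))\) irregular cases. In the regular cases \(p>y\),
and \eqref{eq:many} gives the assertion.
\end{proof}

\subsection{Second pass: few prime factors}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
We show that, for large \(L\), the number of \(n\le x\) of level \(L\) with
\(A(n)\le(\log p)^{1/3}\) is \(O(E(x)/L^2)\). Call a contribution of this
size \emph{negligible}.

\smallskip
\noindent\emph{The surviving cofactors.}
Here \(\log A(n)\le L\). By Proposition~\ref{prop:first}, we may assume that
\(M\) has at most \(18\log L\) prime divisors above \(y\). The sum over
these \(M\) satisfies
\begin{equation}\label{eq:weight}
 \sum_M\frac{2^{\omega(M)}}{\varphi(M)}
 \le\prod_{3\le\ell\le y}\Bigl(1+\frac2{\ell-1}\Bigr)
 \sum_{0\le j\le18\log L}(3L)^j\le\exp(19(\log L)^2).
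\end{equation}
If \(\omega(M)>(\log L)^3\), then
\(\omega(M)\ll2^{\omega(M)-(\log L)^3/2}\). By \eqref{eq:count} and
\eqref{eq:weight}, such \(M\) are negligible.

Let \(\cM\) consist of all odd squarefree \(M\) with
\(\log P(M)<e^{L+1}\), \(\omega(M)\le(\log L)^3\), and at most \(18\log L\)
primes above \(y\). It is closed under taking divisors, and
\eqref{eq:weight} holds for it.

\smallskip
\noindent\emph{Three further exceptional sets.}
Take \(B=\lceil\exp((\log L)^4)\rceil\), and let \(m\) be the product of the
primes of \(M\) up to \(B^{11}\). By \eqref{eq:weight}, a saving of any
fixed power of \(B\) makes a contribution negligible.

Lemma~\ref{lem:irregular} lets us assume that \(Mqr\) is \(B\)-regular. This
implies \eqref{eq:qgeneric}, on taking \(U=gh\) and \(V=0\).
Lemma~\ref{lem:thin}(iii) and \eqref{eq:count} let us assume that
\(q>p^{1+\tau}\), where \(\tau=B^{-1/2}\). Finally, fix \(M\), apply
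Proposition~\ref{prop:three} with \(R=X/q\), and sum over the remaining
\(q\le\sqrt X\). The pairs for which its conclusion fails form a
\(B^{-2/5}\)-thin set, so they are negligible too.

\smallskip
\noindent\emph{The remaining indices.}
For every other \(n\), inequality \eqref{eq:few} gives
\[
 A(n)^2\ge\exp\bigl(7L/10-O((\log L)^{10})\bigr)>e^{2(L+1)/3}>(\log p)^{2/3}.
\]
This proves the bound at level \(L\). Now sum over
\(L\ge\lfloor\log\log Y\rfloor\). The exceptions in
Lemma~\ref{lem:standard} add \(O(x/\log x)\), which is
\(O(E(x)/\log\log Y)\) because \(x\ge Y\).
\end{proof}

\section{From the third-prime theorem to the asymptotic formula}
\label{sec:asymptotic}

Theorem~\ref{thm:third} reduces the problem to one cofactor at a time.
Felsch and Schmidt, and independently Justin, showed that \(A(Mqr)\) is
bounded in terms of \(M\) alone~\cite{FS,Justin}. We need its distribution.
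An expansion of the kind used in Kaplan's lemma~\cite{Kaplan07} shows that
it is almost always determined by finitely many data.

\subsection{A fixed cofactor}

Fix an odd squarefree \(M>1\). For primes \(M<q<r\), let
\(r^*\in[1,q-1]\) be the inverse of \(r\) modulo \(q\), and put
\(\gamma=r^*/q\). The \emph{type} of \((q,r)\) consists of the residues of
\(q\), \(r\), and \(r^*\) modulo \(M\), together with the arc between
consecutive Farey fractions of order \(M\) that contains \(\gamma\). Call
the pair \emph{separated} if \(\nm{j\gamma}\ge2M/q\) for \(1\le j\le M\).

\begin{lemma}[The type determines the height]\label{lem:type}
For separated pairs, \(A(Mqr)\) depends only on the type.
\end{lemma}

\begin{proof}
Write \(\Phi_M(z)=\sum_{j<M}a_jz^j\) and
\(1/\Phi_M(z)=\sum_{j\ge0}b_jz^j\). The sequence \((b_j)\) has period \(M\).
We use
\[
 \Phi_{Mqr}(z)=\Phi_M(z)\cdot\frac{\Phi_M(z^{qr})}{\Phi_M(z^q)\Phi_M(z^r)}.
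\]
Every integer \(\nu\) is uniquely \(\alpha q+\beta r+\kappa qr\), with
\(0\le\alpha<r\), \(0\le\beta<q\), and \(\kappa\in\Z\). The coefficient of
\(z^\nu\) in the fraction is
\[
 \Theta(\alpha,\beta,\kappa)
 =\sum_{\substack{i+i'+i''=\kappa\\i,i',i''\ge0}}a_i\,b_{\alpha+i'r}\,b_{\beta+i''q}.
\]
It depends only on \(\kappa\) and on the residues of \(\alpha,\beta,q,r\)
modulo \(M\).

Write \(rr^*=1+tq\). The type determines \(t\) modulo \(M\). Put
\[
 k_j=\lfloor(\alpha+jt)/r\rfloor,\qquad k_j'=\lfloor(\beta-jr^*)/q\rfloor
 \qquad(0\le j<M).
\]
Since \(\nu-j=(\alpha+jt)q+(\beta-jr^*)r+\kappa qr\), the coefficient of
\(z^\nu\) in \(\Phi_{Mqr}\) is
\begin{equation}\label{eq:coefficient}
 \sum_{j<M}a_j\,\Theta(\alpha+jt-k_jr,\ \beta-jr^*-k_j'q,\ \kappa+k_j+k_j').
\end{equation}

As \(\theta\) runs through \([0,1)\), the vector
\((\lfloor\theta-j\gamma\rfloor)_{j<M}\) changes at the fractional parts of
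the numbers \(j\gamma\). Its initial value and the order of these changes
depend only on the integer parts of \(j\gamma\) for \(|j|<M\), hence only on
the Farey arc. By separation, each vector persists on an interval that
contains \(M\) consecutive fractions \(\beta/q\). So each vector occurs as
\((k_j')\) together with every residue of \(\beta\) modulo \(M\).

The number \(t/r=\gamma-1/(qr)\) lies in the same arc, and
\(\nm{jt/r}\ge M/q>M/r\) for \(1\le j\le M\). The same reasoning therefore
applies to \((k_j)\) and \(\alpha\). As \(\alpha,\beta,\kappa\) vary
independently, the set of values of \eqref{eq:coefficient} depends only on
the type.
\end{proof}

By Dirichlet's theorem on primes in progressions, every type with \(q,r\)
prime to \(M\) is attained by a separated pair. Give such a type the weight
\(|\mathcal I|/(M\varphi(M)^2)\), where \(\mathcal I\) is its arc. Let
\(\delta_H(M)\) be the total weight of the types whose height is at most
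\(H\). It is a rational number in \([0,1]\). Put \(\delta_H(1)=1\).

\begin{proposition}[Density for a fixed cofactor]\label{prop:density}
For fixed odd squarefree \(M\), the number of pairs \(q<r\) with
\(qr\le X\) and \(A(Mqr)\le H\) is \(\delta_H(M)E(X)+O_M(X/\log X)\).
\end{proposition}

\begin{proof}
For \(M=1\) this follows from Migotti's theorem and Landau's count of
products of two primes. Let \(M>1\), and allow constants to depend on \(M\).
Pairs with \(q\le M\) or \(q>X^{1/4}\) number \(O(X/\log X)\).

For each remaining \(q\), only \(O(1)\) values of \(r^*\) violate
separation. By Lemma~\ref{lem:type}, the set of primes \(r>q\) with
\(A(Mqr)\le H\) lies between two unions of reduced classes modulo \(Mq\).
Each union has relative density \(\rho(q)+O(1/q)\), where \(\rho(q)\)
depends only on \(q\) modulo \(M\). The mean of \(\rho\) over the reduced
classes is \(\delta_H(M)\).

The Barban--Davenport--Halberstam theorem gives
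\[
 \sum_{d\le\sqrt R}\ \sum_{a\in(\Z/d\Z)^\times}
 \Bigl|\pi(R;d,a)-\frac{\pi(R)}{\varphi(d)}\Bigr|^2\ll\frac{R^2}{(\log R)^{10}}.
\]
Split the range of \(q\) into \(O((\log X)^2)\) intervals
\((Q,Q+Q/\log X]\). In each one, replace the condition \(q<r\le X/q\) by
\(r\le X/Q\). This alters \(O(X/\log X)\) pairs in total. Each interval
involves \(O(Q^2)\) residue classes. By Cauchy's inequality with \(R=X/Q\),
replacing their prime counts by the expected values costs
\(O(X/(\log X)^5)\). The number of pairs is therefore
\[
 \sum_{M<q\le X^{1/4}}\rho(q)\pi(X/q)+O(X/\log X).
\]
The prime number theorem and Mertens's theorem in progressions finish the
proof.
\end{proof}

\subsection{Summation over the cofactors}

By \eqref{eq:logs}, the number of \(n\le x\) in standard form with a given
cofactor \(D\) is
\begin{equation}\label{eq:dominate}
 \ll E(x)\,\frac{\log(2D)}D.
\end{equation}
For fixed \(Y\), this bound is summable over the \(D\) with \(P(D)\le Y\).

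\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take \(Y\) large, with \((\log Y)^{1/3}\ge H\). For fixed \(D\), the
condition \(q>\max(2,P(D))\) excludes only \(O_D(x/\log x)\) integers.
Proposition~\ref{prop:density} and dominated convergence show that the
integers in standard form with \(P(D)\le Y\) contribute
\[
 (S(Y)+o(1))E(x),\qquad S(Y)=\sum_{P(D)\le Y}\frac{\delta_H(D^\circ)}D,
\]
to \(N_H(x)\). Lemma~\ref{lem:standard} and Theorem~\ref{thm:third} bound
the rest. Hence
\[
 S(Y)\le\liminf_{x\to\infty}\frac{N_H(x)}{E(x)}
 \le\limsup_{x\to\infty}\frac{N_H(x)}{E(x)}
 \le S(Y)+O\Bigl(\frac1{\log\log Y}\Bigr).
\]
One value of \(Y\) shows that the upper limit is finite. The increasing
function \(S(Y)\) is therefore bounded, and \(N_H(x)/E(x)\) tends to its
limit. Since \(\sum_{D^\circ=M}1/D=2/\varphi(M)\), this limit is \(c_H\).
\end{proof}

\subsection{The two corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:orders}]
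Restricting the preceding proof to odd prime cofactors \(D=p\) gives the
count \((c^*+o(1))E(x)\), with \(c^*\le c_1\). For positivity we use a
special case of Beiter's criterion~\cite{Beiter}: the polynomial
\(\Phi_{3qr}\) is flat if \(q\equiv r\equiv1\pmod3\), \(3\mid r^*\), and
\(r^*<q/2\). The corresponding types have total weight \(1/24\), so
\(\delta_1(3)\ge1/24\).

Given \(Y\), every \(n\) for which \(\Phi_n\) has sufficiently high order
satisfies \(p(n)>Y\). The second assertion now follows from
Theorem~\ref{thm:third} and the bound \(N_1(x)\gg E(x)\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growing}]
The primes give the lower bound. For the upper bound, fix
\(0<\varepsilon<1\) and put \(K=\log\log x\). By Lemma~\ref{lem:standard},
\eqref{eq:dominate}, and Proposition~\ref{prop:first}, all but \(O(E(x))\)
integers \(n\le x\) have a large level \(L\le K\) and satisfy the
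conclusions of that proposition.

If such an \(n\) has \(A(n)\le H\), then \(k'\le\varepsilon K\) for large
\(x\). The possible \(M\) at level \(L\) therefore satisfy
\[
 \sum_M\frac{\omega(M)}{\varphi(M)}
 \le4L\,\varepsilon^{-\varepsilon K}
 \prod_{\ell\le y}\Bigl(1+\frac1{\ell-1}\Bigr)
 \prod_{\log\ell<e^{L+1}}\Bigl(1+\frac\varepsilon{\ell-1}\Bigr)
 \ll K^2(\log x)^{\varepsilon\log(e/\varepsilon)}.
\]
Apply \eqref{eq:count}, sum over \(L\), and let \(\varepsilon\to0\).
\end{proof}

\section{Concluding remarks}

The exponent of \(\log\log x\) in Theorem~\ref{thm:main} has a simple
meaning. The two largest primes can grow without forcing the height up,
while a third large prime almost always forces it up. The proof is uniform
in the order because the small primes cost only a fixed power of their
product, and each large prime costs only a power of \(mB\).

The theorem does not decide whether a flat polynomial of order five exists.
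Such a polynomial could lie in one of the exceptional sets discarded in
Section~\ref{sec:count}, as the known flat families of order four do once
their third largest prime is large. Kaplan's suggested description of order
four~\cite{Kaplan10}, together with Elder's conjecture that no flat
polynomial has higher order~\cite{Elder}, would give \(\delta_1(M)=0\) for
every composite \(M\). The constant would then reduce to
\(c_1=2+2\sum_{p\ge3}\delta_1(p)/(p-1)\). We do not prove this
simplification.

\end{document}
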